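\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{\operatorname{H}^1}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Universality of a Nonlocal Thermostat Model]{On the Dynamical Universality of a Linearly Stable Thermostat in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat equation is considered in an insulated domain with a single heater, which responds to a single sensor through the function $\tanh$. On an interval, Guidotti and Merino found that the steady state attracts all solutions as long as it is linearly stable. It is shown that in every dimension $d\ge2$ linear stability is compatible with arbitrary dynamics. Every flow on a closed manifold, multiplied by a rotation of the circle, is reproduced to any accuracy on an attracting invariant manifold. Only the shape of the domain is adjusted, and the gain is an arbitrarily small fraction of the linear stability threshold. The proof builds the flow from resonant interactions of damped waves and then imitates the resonators by heat conduction. In contrast, linear and global stability have the same threshold for every inhomogeneous rod.
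\end{abstract}
\maketitle

\section{Introduction}
The boundary feedback problem
\begin{equation}\label{ts}
\begin{cases}
u_t-\Delta u=0&\text{in }(0,\infty)\times\Omega,\\
\partial_\nu u=-g\bigl(\beta\,\gamma_1u(t)\bigr)&\text{on }(0,\infty)\times\Gamma_0,\\
\partial_\nu u=0&\text{on }(0,\infty)\times(\partial\Omega\setminus\Gamma_0),\\
u(0,\cdot)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
describes an insulated building with a heater $\Gamma_0$ and a sensor $\Gamma_1$. Here $\Omega\subset\R^d$ is a bounded connected Lipschitz domain, $\Gamma_0,\Gamma_1$ are disjoint nonempty open parts of its boundary, $\gamma_ju$ is the mean of $u$ over $\Gamma_j$, and $\beta>0$ is the gain. The main example is $g=\tanh$. We allow any smooth, globally Lipschitz function with
\begin{equation}\label{g}
g(0)=g''(0)=0,\qquad g'(0)=1,\qquad g'''(0)\ne0 .
\end{equation}
Let $\beta_{\rm lin}$ be the supremum of all $b$ such that the linearization at $u=0$ is exponentially stable for every $\beta\in(0,b)$. Let $\beta_{\rm glob}\le\beta_{\rm lin}$ be the supremum obtained by also requiring that all solutions tend to $0$.

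For $\Omega=(0,\pi)$ and $g=\tanh$, Guidotti and Merino \cite{GM97} proposed \eqref{ts} to substantiate N.~Wiener's remark that a badly designed thermostat can cause violent oscillations. They found a Hopf bifurcation at $\beta_{\rm lin}\approx5.6655$. In \cite{GM19} they used the Popov criterion, verified in part numerically, to obtain $\beta_{\rm glob}=\beta_{\rm lin}$. In \cite{GM20} they proved stability of the bifurcating cycle and noted that the model extends naturally to higher dimensions. This raises two questions. Does linear stability still guarantee that the thermostat works? And how complicated can Wiener's oscillations be?

In this paper we answer both. Let $d\ge2$, and let $X$ be any smooth vector field on any closed manifold $M$. Theorem \ref{main} provides a domain in which \eqref{ts} has an attracting invariant manifold diffeomorphic to $M\times\T$, where $\T=\R/2\pi\Z$. In a suitable unit of time, the flow on it is as close as we wish, in any $C^r$ norm, to that of
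\[
\dot x=X(x),\qquad\dot\theta=\omega .
\]
At the same time $\beta/\beta_{\rm lin}$ is as small as we wish. Thus $\beta_{\rm glob}/\beta_{\rm lin}$ has no positive lower bound, and the stable steady state can coexist with any number of stable cycles, or with chaotic attracting sets of arbitrarily large dimension. As a complement we prove, without numerics, that $\beta_{\rm glob}=\beta_{\rm lin}$ for every rod with variable capacity and conductivity.

As in \cite{GM19}, we read \eqref{ts} as the Cauchy problem
\begin{equation}\label{acp}
\dot u+Au=-|\Gamma_0|\,\gamma_0'\,g(\beta\gamma_1u),\qquad u(0)=u_0\in\Ho(\Omega),
\end{equation}
where $A$ is the nonnegative Neumann Laplacian and $\gamma_0'\in(\Ho)'$ is the functional $\gamma_0$. If $P^\perp$ is the spectral projection of $A$ for an interval $[c,\infty)$ with $c>0$, the trace inequality $|\gamma_0u|^2\le C\|u\|_2\|u\|_{\Ho}$ and duality give
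\begin{equation}\label{kernel}
\|e^{-tA}P^\perp\gamma_0'\|_{\Ho}\le C\,t^{-3/4}e^{-ct/2}.
\end{equation}
The constant depends only on $c$ and on the trace constant. The variation of constants formula therefore defines a global semiflow $\Phi_t$ of smooth maps on $\Ho(\Omega)$.

Two lines of earlier research are close to our result. The first concerns the conjectures of Aizerman \cite{Ai} and Kalman \cite{Ka}, which infer global stability of a feedback loop from its stability for all linear gains in a sector. Kalman's conjecture is false: periodic counterexamples go back to Fitts \cite{Fi}, Barabanov \cite{Ba}, and Bernat and Llibre \cite{BL}. Chaotic ones were found numerically in \cite{Ku}, and recently in discrete time in \cite{CPS}. Affirmative results exist for special classes of linear parts \cite{Vo} and for closed loops that preserve positivity \cite{Ch}. We know of no earlier universality theorem under Kalman's hypothesis, even for ordinary differential equations with an arbitrary linear part. Here the linear part is self-adjoint and obeys the maximum principle.

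The second line is the realization of vector fields in parabolic equations, developed by Fiedler and Pol\'a\v cik \cite{FP}, Pol\'a\v cik \cite{Po}, Vakulenko \cite{Va} and others. There the reaction terms or coefficients are designed for the target field. In \eqref{ts} the equation is fixed, and the only nonlinearity is a prescribed function of one scalar.

Several of our tools are borrowed. They are the graph transform \cite{HPS}, the reduction of polynomial to quadratic systems \cite{Ke}, the cotangent lift, used for universality by Tao \cite{Ta}, and the imitation of complex poles by chains of first order lags, familiar from phase-type distributions \cite{OC}. The passage from networks to domains with thin channels follows \cite{HV,CdV,Mo}. We prove the versions that we need.

\section{Approximate Models and Invariant Manifolds}
Fix a compact smooth manifold $M$ without boundary, not necessarily connected, a smooth vector field $X$ on it with flow $X_t$, and an integer $r\ge1$. Embed $M$, together with a closed tubular neighborhood $U$, in the half-space $\{x_1>0\}$ of some $\R^n$. Let $\operatorname{pr}:U\to M$ be the nearest point projection. For $\omega\in2\pi\Z$ and a Banach space $W$ with closed unit ball $B_W$ put
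\[
\mathcal U=U\times\T\times B_W,\qquad F^\omega_t(x,\theta,w)=\bigl(X_t(\operatorname{pr}x),\,\theta+\omega t,\,0\bigr).
\]
Products carry the maximum norm, and $C^k$ norms are maxima over the orders of differentiation. We always take $\eps$ so small that the $2\eps$-neighborhood of $M\times\T\times\{0\}$ lies in $\mathcal U$.

\begin{deff}
A smooth local semiflow $\Phi$ is an \emph{$\eps$-model} if there are $\omega$, $W$ and a chart $\Theta$, that is, a diffeomorphism with bounded derivative from a neighborhood of $\mathcal U$ onto an open subset of the phase space, such that $\Phi_t$ maps $\Theta(\mathcal U)$ into itself for $1\le t\le2$ and
\[
\sup_{1\le t\le2}\|\Theta^{-1}\Phi_t\Theta-F_t^\omega\|_{C^{r+1}(\mathcal U)}<\eps .
\]
If the factor $\T$ is omitted throughout, we speak of a \emph{reduced $\eps$-model}.
\end{deff}

For ordinary differential equations this property survives perturbations of the vector field that are small in $C^{r+2}$ on bounded sets. We shall carry it through a sequence of approximations and construct an invariant manifold only once, at the end.

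\begin{prop}\label{graph}
For every $\eps_0>0$ there is $\eps>0$ with the following property. Every $\eps$-model admits a $C^r$ embedding $\iota$ of $M\times\T$ whose image is invariant and attracts a neighborhood exponentially. For $0\le t\le1$ the map $\varphi_t=\iota^{-1}\Phi_t\iota$ is $\eps_0$-close in $C^r$ to $(x,\theta)\mapsto(X_t(x),\theta+\omega t)$.
\end{prop}
\begin{proof}
Constants $C$ depend only on $M,U,X,r$. Let $F=\Theta^{-1}\Phi_1\Theta$ and let $\Pi:\mathcal U\to M\times\T$ be the projection. Consider the sections $\sigma$ of $\Pi$ within $C^{r+1}$ distance $1$ of the inclusion. Since $F_1^\omega\sigma=X_1\times\operatorname{id}$, the map $F\sigma$ is $C\eps$-close in $C^{r+1}$ to this diffeomorphism. Hence
\[
\sigma^+=F\circ\sigma\circ(\Pi F\sigma)^{-1}
\]
is a section within $C^{r+1}$ distance $C\eps$ of the inclusion.

Put $d_\sigma(z)=|z-\sigma(\Pi z)|$. The fibers of $\Pi$ are convex and $F_1^\omega$ is constant on them, so $|F(z)-F(\sigma\Pi z)|\le\eps d_\sigma(z)$. The Lipschitz function $d_{\sigma^+}$ vanishes at $F(\sigma\Pi z)$. Therefore
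\begin{equation}\label{contr}
d_{\sigma^+}(F(z))\le C\eps\,d_\sigma(z),\qquad z\in\mathcal U .
\end{equation}
In particular $\sigma\mapsto\sigma^+$ contracts the uniform distance. Its iterates are bounded in $C^{r+1}$, so by interpolation they converge in $C^r$ to a section $\sigma_*$. This section is $C\eps$-close to the inclusion, $F$ maps its image onto itself, and \eqref{contr} holds with $\sigma=\sigma^+=\sigma_*$.

Let $\iota=\Theta\sigma_*$, with image $\mathcal N$. For $1\le t\le2$ the set $\Phi_t\mathcal N\subset\Theta(\mathcal U)$ is mapped onto itself by $\Phi_1$, so it lies in $\mathcal N$ by \eqref{contr}. This gives invariance, and \eqref{contr} gives exponential attraction. The last claim follows from $\varphi_t=\varphi_{1+t}\circ\varphi_1^{-1}$.
\end{proof}

The next lemma, a form of Tikhonov's theorem, allows us to add rapidly relaxing variables. From now on, remainders $O(\cdot)$ and $o(\cdot)$ in vector fields are understood in $C^{r+2}$ on every fixed bounded set.

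\begin{lem}\label{fast}
Let $\dot x=f(x)$ be a finite-dimensional (reduced) $\eps$-model. Consider semiflows given by
\begin{equation}\label{sf}
\begin{aligned}
\dot x&=f(x)+f_\delta(x,w),\\
w(t)&=S_\delta(t)w(0)+\int_0^t\mathcal K_\delta(t-\tau)\,h_\delta\bigl(x(\tau),w(\tau)\bigr)\,d\tau,
\end{aligned}
\end{equation}
with $w$ in a Banach space $W_\delta$ and with linear operators $S_\delta(t)$, $\mathcal K_\delta(t)$. Assume that, as $\delta\to0$,
\[
f_\delta,h_\delta=O(1),\quad f_\delta(\cdot,0)=o(1),\quad\|S_\delta(t)\|\le Ce^{-ct/\delta},\quad\int_0^\infty\|\mathcal K_\delta\|\,dt\to0 .
\]
Then \eqref{sf} is a (reduced) $\eps$-model for small $\delta$, in the chart $\Theta\times\operatorname{id}$. In particular this applies if the second equation is $\delta\dot w=Bw+o(1)$ with a fixed Hurwitz matrix $B$.
\end{lem}
\begin{proof}
Take initial data in $\Theta(\mathcal U)\times B_{W_\delta}$ and $t\le2$. While the solution stays in a fixed large ball,
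\begin{equation}\label{layer}
|w(t)|\le Ce^{-ct/\delta}+o(1).
\end{equation}
Write $f_\delta(x,w)=f_\delta(x,0)+\tilde f_\delta(x,w)w$, with $\tilde f_\delta$ bounded in $C^{r+1}$. Then $f_\delta(x,w)\to0$ in $L^1(0,2)$. By Gronwall's inequality $x$ converges uniformly to the solution of $\dot x=f(x)$, and so the solution does not leave the ball.

Now differentiate \eqref{sf} $j\le r+1$ times with respect to the initial datum. The derivatives of order $j$ solve a linear system with bounded coefficients, whose inhomogeneity is bounded by induction on $j$. The derivative of $w$ under the integral can be absorbed, because $\|\mathcal K_\delta\|_{L^1}\to0$. Gronwall's inequality then bounds the derivatives of order $j$. Inserting this bound in the second equation gives \eqref{layer} for the derivatives of $w$. Hence the derivatives of $f_\delta(x,w)$ also tend to $0$ in $L^1(0,2)$. A second induction with Gronwall's inequality shows that the derivatives of $x$ converge. Thus the time-$t$ maps converge in $C^{r+1}$ to $(x,w)\mapsto(\Phi_t(x),0)$, uniformly for $1\le t\le2$.
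\end{proof}

\section{Feedback Loops and the Kalman Condition}
By a \emph{plant} we mean a linear system $\dot x=\mathsf Ax+\mathsf bv$, $y=\mathsf cx$, with scalar input $v$ and output $y$. We require that $0$ be an algebraically simple isolated eigenvalue of $\mathsf A$ and that the rest of the spectrum lie in $\Re s<0$. The transfer function is $G(s)=\mathsf c(s-\mathsf A)^{-1}\mathsf b$, and the \emph{closed loop} is obtained by setting $v=-g(y)$. Equation \eqref{acp} is of this form. Fix $K>1$ and consider the condition
\begin{equation}\tag{K}\label{K}
\operatorname*{res}_{s=0}G>0,\qquad G(s)\notin(-\infty,-1/K]\quad\text{for }\Re s\ge0,\ s\ne0 .
\end{equation}
We write $G_\delta\to G$ if $\frac s{s+1}(G_\delta-G)\to0$ uniformly on $\Re s>0$.

\begin{lem}\label{open}
{\rm(a)} If \eqref{K} holds and $0<k\le K$, then $\mathsf A-k\mathsf{bc}$ has no eigenvalue with $\Re s\ge0$.

{\rm(b)} If a finite-dimensional plant satisfies \eqref{K} and $G_\delta\to G$, then $G_\delta$ satisfies \eqref{K} for small $\delta$.
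\end{lem}
\begin{proof}
(a) Such an eigenvalue $s\ne0$ would solve $1+kG(s)=0$. Let $P_0$ be the spectral projection at $0$, so that the residue is $\mathsf cP_0\mathsf b$. If $\mathsf Ax=k\mathsf{bc}x$, applying $P_0$ gives $\mathsf cx=0$. Then $x$ is a multiple of $P_0\mathsf b$, and hence $x=0$.

(b) For small $|s|$ and $\delta$, the number $sG_\delta(s)$ is close to the residue of $G$, so $G_\delta(s)$ is not negative. On the rest of the closed half-plane, with $\infty$ included, $G_\delta\to G$ uniformly, and the range of $G$ is compact and misses the ray.
\end{proof}

If the matrices $\mathsf A,\mathsf b,\mathsf c$ of plants of a fixed finite dimension converge to those of a plant, then the transfer functions converge in the above sense. This is seen by splitting off the simple pole at $0$.

The following picture, which the proofs do not use, explains the construction. A resonator $ib/(s-p)$ with real $b$ has a Nyquist circle tangent to the real axis at $0$, so no real gain destabilizes it. Many such resonators, tuned to multiples of a large frequency, interact through the cubic term of $g$. Some of them sustain each other and form a stable clock. The spectrum of the clock then decides which of the remaining resonators interact, and in this way it encodes $X$. Finally, a long row of rooms delays heat. If the heat is supplied through vents whose sizes oscillate along the row, the row responds like the bank of resonators.

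\section{Universality of Damped Four-Wave Systems}
For a finite set $J$ of positive integers and $z\in\C^J$ put
\[
Y_z(\theta)=\sum_{j\in J}\bigl(z_je^{ij\theta}+\bar z_je^{-ij\theta}\bigr),\qquad N_j(z)=\langle Y_z^3e^{-ij\theta}\rangle\quad(j\ge1),
\]
where $\langle\cdot\rangle$ is the mean over $\T$. For $j\in J$ we have $N_j=\frac14\partial_{\bar z_j}\langle Y_z^4\rangle$. A \emph{four-wave system} is an equation
\begin{equation}\label{fw}
\dot z_j=-\lambda_jz_j+ib_jN_j(z),\quad j\in J,\qquad b_j\in\R,\quad\Re\lambda_j>0 .
\end{equation}
It commutes with the rotations $(R_\theta z)_j=e^{ij\theta}z_j$. This section is devoted to the following statement.

\begin{prop}\label{wave}
For all $\eps,\kappa>0$ there is a four-wave system with $\Re\lambda_j\ge2\kappa$ that is an $\eps$-model with $\omega=0$, in a chart satisfying $\Theta(x,\theta,w)=R_\theta\Theta(x,0,w)$.
\end{prop}

We first put the target into a convenient algebraic form.

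\begin{lem}\label{quad}
For every $\eps>0$ there are a reduced $\eps$-model $\dot x=Q(x)$ on some $\R^N$ and pairwise disjoint three-element subsets of $\{1,\dots,N\}$, called triples, with the following property. The field $Q$ is the sum of a linear map $L$ and, for each triple $\{j,k,l\}$, one nonzero multiple of $x_kx_le_j$. Moreover $L_{jk}=0$ whenever $j\ne k$ lie in the same triple.
\end{lem}
\begin{proof}
Identify a neighborhood of $U$ with a disk bundle in the normal bundle of $M$. Let $\tilde X$ be the horizontal lift of $X$ for a metric connection. The flow of $\tilde X-\Lambda(x-\operatorname{pr}x)$ covers $X_t$ and acts on the fibers as $e^{-\Lambda t}$ times parallel transport. For large $\Lambda$ it is a reduced $\eps$-model. Divide the field by $x_1$, approximate the quotient by a polynomial in $C^{r+2}$ near $U$, and multiply by $x_1$. This gives a polynomial reduced $\eps$-model $\dot x=f(x)$ with $f(0)=0$.

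List the monomials of degrees $2,\dots,\deg f$ by increasing degree. Write each as a product $\mathfrak m=\mathfrak m'\mathfrak m''$ of nonconstant monomials and introduce three new variables by
\[
\delta\dot u'_{\mathfrak m}=u_{\mathfrak m'}-u'_{\mathfrak m},\qquad
\delta\dot u''_{\mathfrak m}=u_{\mathfrak m''}-u''_{\mathfrak m},\qquad
\delta\dot u_{\mathfrak m}=u'_{\mathfrak m}u''_{\mathfrak m}-u_{\mathfrak m}.
\]
Here $u_{x_j}$ means $x_j$. In $f$, replace each $\mathfrak m$ by $u_{\mathfrak m}$. The resulting system has the required form.

Number the new variables $u_1,\dots,u_\ell$ in the order of their introduction. Let $u_k^*(x)$ be the monomial to which $u_k$ relaxes for frozen $x$. Set $u_k=u_k^*(x)+\eta^{\ell+1-k}w_k$ and $\delta=\eta^{\ell+1}$. Since $u_k$ is driven only by earlier variables, we get $\delta\dot w=-w+O(\eta)$ and $\dot x=f(x)+O(\eta)$. Lemma \ref{fast} applies.
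\end{proof}

For $\zeta=x+i\xi\in\C^N$ let $\mathcal H=\xi\cdot(Q(x)+\mu x)$. The damped Hamiltonian system
\begin{equation}\label{ham}
\dot\zeta=-\mu\zeta-2i\,\partial_{\bar\zeta}\mathcal H
\end{equation}
reads $\dot x=Q(x)$, $\dot\xi=-(2\mu+DQ(x)^\top)\xi$. It is therefore a reduced $\eps$-model for all large $\mu$. We fix such a $\mu\ge2\kappa$.

For $m\in\Z^N$ write $\zeta^m=\prod\zeta_j^{m_j^+}\bar\zeta_j^{\,m_j^-}$. Let $\mathcal E=\{\pm e_1,\dots,\pm e_N\}$. Let $\mathcal T$ consist of all $\pm e_j\pm e_k\pm e_l$ with $\{j,k,l\}$ a triple. Let $\mathcal D$ consist of all $\pm2e_j$ and of all $\pm e_j\pm e_k$ with $j\ne k$ not in the same triple. Since $\xi_jx_j=\frac12\Im\zeta_j^2$, we have
\begin{equation}\label{H}
\mathcal H=\sum_{m\in\mathcal D}h_m\zeta^m+\sum_{p\in\mathcal T}h_p\zeta^p,
\end{equation}
where opposite indices have conjugate coefficients and $h_p\ne0$ for $p\in\mathcal T$.

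Next we construct the clocks that will supply these coefficients.

\begin{deff}
A vector $a\in(\C\setminus\{0\})^S$ is a \emph{clock} if it is an equilibrium of a four-wave system on $\C^S$ whose real linearization at $a$ has an algebraically simple eigenvalue $0$ and all other eigenvalues in $\Re s<0$.
\end{deff}

In that case $\lambda_s=ib_sN_s(a)/a_s$. If we keep $b_s$ and use this formula at nearby points, the eigenvalue $0$ persists by rotational symmetry. So the clocks form an open subset of $\C^S$.

\begin{lem}\label{clock}
{\rm(a)} There is a clock for $S=\{1,3\}$.

{\rm(b)} Suppose that $S$ has a clock. Let $S'$ be a finite set disjoint from $S$, each element of which is a sum of three elements of $S$, repetitions allowed. For every $c\in(\C\setminus\{0\})^{S'}$ there is a clock on $S\cup S'$ of the form $(a,\eta c)$ with $\eta>0$.
\end{lem}
\begin{proof}
(a) We have
\[
N_1=(3|z_1|^2+6|z_3|^2)z_1+3\bar z_1^2z_3,\qquad N_3=(6|z_1|^2+3|z_3|^2)z_3+z_1^3 .
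\]
Take $a=(1,e^{3\pi i/4})$, $b_1=-1$ and $b_3=3$. Then $\Re\lambda_1=\Re\lambda_3=c:=3/\sqrt2$. With $r_j=|z_j|$ and $\psi=\arg z_3-3\arg z_1$, the system modulo rotations is
\begin{gather*}
\dot r_1/r_1=3r_1r_3\sin\psi-c,\qquad\dot r_3/r_3=3r_1^3r_3^{-1}\sin\psi-c,\\
\dot\psi=27(r_1^2+r_3^2)+(3r_1^3r_3^{-1}+9r_1r_3)\cos\psi+\text{const}.
\end{gather*}
Its Jacobian at $a$, in the variables $(\log r_1,\log r_3,\psi)$, is
\[
\begin{pmatrix}c&c&-c\\3c&-c&-c\\54-6c&54-2c&-4c\end{pmatrix}.
\]
The characteristic polynomial $(s+2c)(s^2+2cs+108c-72)$ has all its zeros in $\Re s<0$.

(b) For $j\in S'$ the function $N_j$ is a nonzero polynomial in $(a,\bar a)$, since its coefficients count representations of $j$. Rotations multiply it by $e^{ij\theta}$, so the real polynomial $\Im(N_j(a)/c_j)$ is nonzero too. By openness there is a clock $a$ at which none of these polynomials vanishes.

Keep the old coefficients $b_s$, put $b_j=-\eta\operatorname{sign}\Im(N_j(a)/c_j)$ for $j\in S'$, and determine all $\lambda$'s so that $(a,\eta c)$ is an equilibrium. As $\eta\to0$, the $\lambda_s$ tend to their old values, and $\lambda_j$ tends to a number $\lambda_j^0$ with real part $|\Im(N_j(a)/c_j)|>0$. The linearization tends to a block triangular map. Its diagonal blocks are the old linearization and the multiplications by $-\lambda_j^0$. The eigenvalue $0$ persists by symmetry, so $(a,\eta c)$ is a clock for small $\eta$.
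\end{proof}

It remains to choose frequencies that create the desired resonances and no others. Let $\mathcal D_+$ contain one element of each pair $\pm m\in\mathcal D$. Enlarge $\Z^N$ to a lattice $\Z^{N'}$ by two new basis vectors $f_m,f_m'$ for each $m\in\mathcal D_+$, and put
\[
\mathcal P=\mathcal T\cup\bigl\{\pm f_m,\ \pm(f_m+m),\ \pm f_m',\ \pm(f_m'+m):m\in\mathcal D_+\bigr\}.
\]
Each $p\in\mathcal P$ has odd coordinate sum and has a coordinate $\pm1$. For a set $S$ of positive integers write $S^\pm=S\cup(-S)$.

\begin{lem}\label{freq}
There are a homomorphism $\chi:\Z^{N'}\to\Z$ with $n_j:=\chi(e_j)>0$ and disjoint finite sets $S_0,S_1$ of positive integers, with union $S$, such that:
\begin{itemize}
\item[(a)] $\chi$ is injective on the set of sums of at most three elements of $\mathcal E\cup\mathcal P$, and $S_1^\pm=\chi(\mathcal P)$;
\item[(b)] $1,3\in S_0$, and every element of $S\setminus\{1\}$ is a sum of three elements of $S_0$;
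\item[(c)] no $n_j$ lies in $S^\pm+S^\pm+S^\pm$, and in particular $n_j\notin S$;
\item[(d)] no nonzero $\pm n_j\pm n_k$ lies in $S_0^\pm+S^\pm$, and no $\pm n_j\pm n_k\pm n_l$ lies in $S_0^\pm$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mathcal C=\{0\}\cup\bigcup_{k\ge1}3^{-k}\mathcal P$ and $\mathcal C'=\mathcal C\cup\mathcal P$. These are compact sets of rational vectors. We claim that
\begin{equation}\label{disj}
\begin{gathered}
\mathcal E\cap(\mathcal C'+\mathcal C'+\mathcal C')=\emptyset,\qquad
\bigl((\mathcal E+\mathcal E)\setminus\{0\}\bigr)\cap(\mathcal C+\mathcal C')=\emptyset,\\
\bigl(\mathcal P\cup(\mathcal E+\mathcal E+\mathcal E)\bigr)\cap\mathcal C=\emptyset .
\end{gathered}
\end{equation}
For the first relation reduce modulo $2$, where $3$ becomes $1$. By parity we must exclude that $e_j$ is congruent to a sum of one or of three elements of $\mathcal P$. The first case is clearly impossible. In the second, the new coordinates must cancel, so either none or two of the summands lie outside $\mathcal T$. If none does, the number of odd coordinates is divisible by $3$, because the triples are disjoint. If two do, then $e_j\equiv p$ or $e_j\equiv p+m$ with $p\in\mathcal T$ and $m\in\mathcal D$. This would require $m$ to have two odd coordinates in one triple, which is excluded.

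The third relation holds because $0$ is the only integer vector in $\mathcal C$. For the second, suppose that $0\ne m\in\mathcal E+\mathcal E$ lies in $\mathcal C+\mathcal C'$. By parity both summands are nonzero, so $m=3^{-k}p+3^{-l}p'$ with $k\ge1$. Integrality forces $l=k$, hence $p+p'=3^km$. But if the new coordinates of $p+p'$ vanish, all its coordinates have modulus at most $2$. This proves \eqref{disj}.

Let $\ell$ be a linear functional whose values on the basis are positive and rationally independent. It is injective on rational vectors. So it maps each pair of sets in \eqref{disj} to compact sets at distance greater than $5\rho$, for some $\rho>0$. Choose $k_0\ge1$ with $3^{-k_0}|\ell|<\rho$ on $\mathcal P$. For large $D$ choose $\chi$ so that its values on the basis are odd multiples of $3^{k_0}$ and $\chi/D\to\ell$ as $D\to\infty$. Put $S_1=\{|\chi(p)|:p\in\mathcal P\}$ and
\[
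S_0=\{s\text{ odd}:1\le s\le\rho D\}\cup\{3^{-k}s:s\in S_1,\ 1\le k\le k_0\}.
\]
Every point of $S_0^\pm/D$ is within $\rho$ of $\chi(\mathcal C)/D$. For large $D$ this gives (c), (d) and $S_0\cap S_1=\emptyset$, and (a) holds as well. Finally, each $s\in S\setminus\{1\}$ equals $(s-2)+1+1$ or $\frac s3+\frac s3+\frac s3$ with summands in $S_0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{wave}}]
Take $J=S\cup\{n_1,\dots,n_N\}$. For $a\in\C^S$ and $p\in\mathcal P$ let $a(p)$ be the coefficient of $e^{-i\chi(p)\theta}$ in $Y_a$. These numbers are the coordinates of $a$ in $S_1$ and their conjugates. Put $Z=\sum_j(\zeta_je^{in_j\theta}+\bar\zeta_je^{-in_j\theta})$. Lemma \ref{freq} gives
\begin{equation}\label{moments}
\begin{gathered}
\langle Y_a^3Z\rangle=0,\qquad\langle Y_aZ^3\rangle=6\sum_{p\in\mathcal T}a(p)\zeta^p,\\
\tfrac32\langle Y_a^2Z^2\rangle=3\langle Y_a^2\rangle|\zeta|^2+\sum_{m\in\mathcal D}d_mB_m(a)\zeta^m,
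\end{gathered}
\end{equation}
where $d_m\in\{\frac32,3\}$ and $B_m(a)=\sum_{p+p'=m}a(p)a(p')$. Only $m\in\mathcal D$ occur. Indeed, a nonzero $p+p'\in\mathcal E+\mathcal E$ equals some $\pm2e_j$ if $p,p'\in\mathcal T$, and otherwise it lies in $\mathcal D$ by the definition of $\mathcal P$. For $m\in\mathcal D_+$,
\[
B_m(a)=2a(f_m+m)\overline{a(f_m)}+2a(f_m'+m)\overline{a(f_m')}+\sum_{\substack{p,p'\in\mathcal T\\p+p'=m}}a(p)a(p').
\]

Set $c(p)=h_p/6$ on $\mathcal T$ and $c(f_m)=c(f_m')=1$. Choose nonzero $c(f_m+m)$ and $c(f_m'+m)$ such that $B_m(c)=0$. Starting from $\{1,3\}$, use Lemma \ref{clock} to add the elements of $S_0$ in increasing order, and then all of $S_1$. This yields a clock $a\in\C^S$ with $a(p)=\eta c(p)$ for some $\eta>0$, which is now fixed. Let $L_0$ be its linearization and $W$ the stable subspace of $L_0$.

Define $a^\delta$ by adding $\delta h_m/(2d_m)$ to $a(f_m+m)$ for each $m\in\mathcal D_+$. Then $d_mB_m(a^\delta)=\eta\delta h_m$. For $z=(a^\delta+\delta^{3/2}w,\delta\zeta)$, formulas \eqref{H} and \eqref{moments} give
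\begin{equation}\label{energy}
\tfrac14\langle Y_z^4\rangle=\tfrac14\langle Y^4_{a^\delta+\delta^{3/2}w}\rangle+3\delta^2\langle Y_{a^\delta}^2\rangle|\zeta|^2+\eta\delta^3\mathcal H(\zeta)+O(\delta^{7/2}).
\end{equation}
With $b_s^0$ the coefficients of the clock, define the four-wave system by
\[
b_s=\frac{b_s^0}\delta,\quad\lambda_s=\frac{ib_sN_s(a^\delta)}{a_s^\delta},\qquad
b_{n_j}=-\frac2{\eta\delta},\quad\lambda_{n_j}=\mu+3ib_{n_j}\langle Y_{a^\delta}^2\rangle .
\]
For small $\delta$, all $\lambda$'s have real part at least $2\kappa$.

Let $\mathcal R$ be the generator of the rotations. We have $\C^S=\R\mathcal Ra\oplus W$, and the rotations act freely near $a$ because $a_1\ne0$. Hence
\[
z=R_\theta(a^\delta+\delta^{3/2}w,\ \delta\zeta),\qquad w\in W,
\]
defines coordinates for bounded $w$ and small $\delta$. By Lemma \ref{freq}(c), no $N_s$ with $s\in S$ contains a term linear in $(\zeta,\bar\zeta)$. The equations for $s\in S$ therefore become
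\[
\dot\theta\,\mathcal R(a^\delta+\delta^{3/2}w)+\delta^{3/2}\dot w=\delta^{1/2}L_0w+O(\delta).
\]
Project this onto $\R\mathcal Ra$ and onto $W$, and compute $N_{n_j}$ by applying $\delta^{-1}\partial_{\bar\zeta_j}$ to \eqref{energy}. The result is
\[
\dot\theta=O(\delta),\qquad\delta\dot w=L_0w+O(\delta^{1/2}),\qquad
\dot\zeta=-\mu\zeta-2i\partial_{\bar\zeta}\mathcal H+O(\delta^{1/2}).
\]
System \eqref{ham}, together with $\dot\theta=0$, is an $\eps$-model with $\omega=0$. Lemma \ref{fast} completes the proof.
\end{proof}

\section{From Resonators to Heat Conduction}
We now transfer Proposition \ref{wave} to the heat equation.

\begin{prop}\label{house}
Let $d\ge2$, $\eps>0$ and $K>1$. There are a domain $\Omega$ made of finitely many boxes, two of its faces $\Gamma_0,\Gamma_1$, and a gain $\beta$ such that, after a linear change of time, \eqref{acp} is an $\eps$-model and satisfies \eqref{K}.
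\end{prop}

Call a plant \emph{$\eps$-good} if it satisfies \eqref{K} and its closed loop is an $\eps$-model. We pass through two finite-dimensional classes of plants.

\begin{lem}\label{reson}
For all $\eps,\kappa>0$ there is an $\eps$-good plant
\begin{equation}\label{bank}
\dot x_0=r_0v,\qquad\dot x_p=px_p+r_pv\quad(p\in\Sigma),\qquad y=x_0+\sum_{p\in\Sigma}x_p .
\end{equation}
Here $\Sigma=\bar\Sigma$ is a finite set of nonreal numbers, $x_{\bar p}=\bar x_p$, $r_{\bar p}=\bar r_p$, and
\[
\Re p\le-2\kappa,\qquad r_0>4\sum_{p\in\Sigma}|r_p| .
\]
\end{lem}
\begin{proof}
Take the system of Proposition \ref{wave} and let $\alpha=g'''(0)/6$. For small $\sigma>0$ and large $\omega\in2\pi\N$, let $\Sigma$ consist of the numbers
\[
p_j=ij\omega-\lambda_j+r_{p_j},\qquad r_{p_j}=-\frac{ib_j}{\alpha\sigma^2},\qquad j\in J,
\]
and their conjugates. Let $r_0=C_0\sigma^{-2}$ with a fixed $C_0>8\sum|b_j/\alpha|$.

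In the closed loop put $x_0=\sigma z_0$ and $x_{p_j}=\sigma e^{ij\omega t}z_j$, so that $y=\sigma(z_0+Y_z(\omega t))$. This gives an equation whose right side $\mathcal F(\omega t,z_0,z)$ is $2\pi$-periodic in its first argument, with $\mathcal F$ independent of $\omega$. By \eqref{g}, $\sigma^{-1}g(\sigma Y)=Y+\alpha\sigma^2Y^3+O(\sigma^3)$. The averaged equation is therefore
\[
\dot z_j=-\lambda_jz_j+ib_j\bigl\langle(z_0+Y_z)^3e^{-ij\theta}\bigr\rangle+O(\sigma),\qquad\sigma^2\dot z_0=-C_0z_0+O(\sigma^2).
\]
By Lemma \ref{fast} it is an $\eps$-model for some small $\sigma$, which we fix.

The substitution $\operatorname{id}+\omega^{-1}\int_0^{\omega t}(\mathcal F-\langle\mathcal F\rangle)\,d\theta$ turns the full equation into the averaged one up to $O(1/\omega)$. Hence its solution maps from time $0$ to time $t\le2$ converge in $C^{r+1}$ to the averaged flow as $\omega\to\infty$. Returning to $x$ composes them with $R_{\omega t}$, which in the chart is $\theta\mapsto\theta+\omega t$. So the closed loop is an $\eps$-model for large $\omega$.

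The transfer function is $G(s)=r_0/s+\sum r_p/(s-p)$. On $\Re s\ge0$ its first term has nonnegative real part. Since $r_p$ is imaginary, each other term takes values in a closed disk which is independent of $\omega$ and meets the real axis only at $0$. Thus every term keeps a fixed positive distance from $(-\infty,-1/K]$. At any given $s$, all terms but at most one are $O(1/\omega)$. This proves \eqref{K} for large $\omega$.
\end{proof}

A \emph{fan} is the graph consisting of a path $0,1,\dots,m$ and a vertex $*$ joined to all the others. Given volumes $V_j>0$, conductances $c_{jl}=c_{lj}>0$ on the edges, and $B>0$, the associated \emph{thermal network} is the plant
\begin{equation}\label{net}
V_j\dot x_j=\sum_{l\sim j}c_{jl}(x_l-x_j)+\delta_{j*}\,v,\qquad y=Bx_1 .
\end{equation}

\begin{lem}\label{network}
For every $\eps>0$ there is an $\eps$-good thermal network.
\end{lem}
\begin{proof}
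Choose $\kappa$ with $e^{-\kappa/2}<\eps$ and take the plant \eqref{bank}, with transfer function $G$. Choose $L>\kappa$ so large that $|1+p/L|\le1-\kappa/L$ for all $p\in\Sigma$.

\emph{Step 1: an infinite cascade.} For sequences $h=(h_0,h_1,\dots)$ define
\begin{gather*}
(\mathsf Ah)_0=(L-\kappa)h_1-\kappa h_0,\qquad(\mathsf Ah)_1=Lh_2-(L-\kappa)h_1+\kappa h_0,\\
(\mathsf Ah)_l=L(h_{l+1}-h_l)\quad(l\ge2).
\end{gather*}
Put $\xi_1=h_1-\frac\kappa{L-\kappa}h_0$ and $\xi_l=h_l$ for $l\ge2$. Then $\dot h=\mathsf Ah$ implies $\dot\xi_l=L(\xi_{l+1}-\xi_l)$ for all $l\ge1$. Let $E$ be the Hilbert space with norm
\[
\|h\|^2=h_0^2+\sum_{l\ge1}\varrho^{-2l}\xi_l^2,\qquad\varrho=1-\frac\kappa{2L}.
\]
The operator $\mathsf A$ is bounded on $E$. The left shift of $\xi$ has norm $\varrho$, so
\begin{equation}\label{diss}
(\mathsf Ah,h)\le-\tfrac\kappa2\|h\|^2\qquad\text{if }h_0=0 .
\end{equation}
Direct substitution shows that the vectors
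\begin{align*}
\phi_p&=\Bigl(\frac{L-\kappa}{p+\kappa},\ 1,\ \Bigl(\frac p{p+\kappa}(1+p/L)^{l-1}\Bigr)_{l\ge2}\Bigr),\qquad p\in\Sigma\cup\{0\},\\
\phi_*&=\Bigl(-\frac{L-\kappa}\kappa,\ 0,\ \bigl((1-\kappa/L)^{l-1}\bigr)_{l\ge2}\Bigr)
\end{align*}
are eigenvectors in the complexification of $E$, with eigenvalues $p$ and $-\kappa$. Moreover $\phi_0^\perp=\{h_0=0\}$. By \eqref{diss}, the eigenvalue $0$ is simple and the remaining spectrum lies in $\Re s\le-\kappa/2$. Take the output $y=h_1$ and the input vector
\[
\mathsf b=r_0\phi_0+\tfrac12r_0\phi_*+\sum_{p\in\Sigma}r_p\phi_p .
\]
The transfer function is exactly $G$. Since $|p+\kappa|\ge\kappa$, $|p|\le2|p+\kappa|$ and $r_0>4\sum|r_p|$, \emph{all entries of $\mathsf b$ are positive}.

Let $E_0$ be the real part of the span of these eigenvectors, and write
\[
h=x_0\phi_0+\sum_{p\in\Sigma}x_p\phi_p+\eta^{-1}w_*\phi_*+\eta w,\qquad w\in E_0^\perp .
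\]
In the closed loop, $x$ obeys the closed loop of \eqref{bank} up to $O(\eta)$. Also $\dot w_*=-\kappa w_*+O(\eta)$, and $\dot w$ is the orthogonal projection of $\mathsf Aw$ onto $E_0^\perp$. For $\eta=0$ the equations decouple. By \eqref{diss}, the time-$t$ map in $(w_*,w)$ is then linear with norm at most $e^{-\kappa/2}<\eps$ for $t\ge1$. A small $\eta$ thus gives a chart in which the closed loop is an $\eps$-model.

\emph{Step 2: truncation.} Let $P_m$ be the orthogonal projection onto the $\mathsf A$-invariant subspace $\{h_l=0\text{ for }l>m\}$, and replace $\mathsf b$ by $P_m\mathsf b$. Let $O_m$ equal $P_m$ on $E_0$ and the identity on $E_0^\perp$. As $E_0$ is finite-dimensional, $O_m\to\operatorname{id}$ in norm. For large $m$ the new closed loop, conjugated by $O_m$, is thus still an $\eps$-model in the chart of Step 1. It leaves $O_m^{-1}P_mE$ invariant. This subspace contains $E_0$, so it equals $E_0\oplus W_m$ with $W_m\subset E_0^\perp$. Restricting the chart to $w\in W_m$ shows that the closed loop on $P_mE$ is an $\eps$-model. The transfer functions converge to $G$, because $\frac s{s+1}(s-\mathsf A)^{-1}$ is bounded on $\Re s>0$. By Lemma \ref{open} the truncated plant is $\eps$-good for some $m\ge2$.

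Put $B=\sum_{l\le m}\mathsf b_l$ and divide the state by $B$. The input weights $\pi_l=\mathsf b_l/B$ are now positive with sum $1$, and the output is $Bh_1$.

\emph{Step 3: the heater.} Add a variable with $\dot h_*=-\Lambda h_*+v$, and feed the cascade with $\Lambda h_*$ in place of $v$. This multiplies the transfer function by $\Lambda/(s+\Lambda)$. In the closed loop $w=\Lambda h_*+g(y)$ satisfies $\Lambda^{-1}\dot w=-w+O(\Lambda^{-1})$, and the cascade has input $w-g(y)$. By Lemmas \ref{fast} and \ref{open}, the plant is $\eps$-good for large $\Lambda$.

\emph{Step 4: reversibility.} We now have a system on a fan. Heat passes from $*$ to $l$ at rate $\Lambda\pi_l$, from $l\ge2$ to $l-1$ at rate $L$, from $1$ to $0$ at rate $L-\kappa$, and from $0$ to $1$ at rate $\kappa$. In \eqref{net}, written for $h_j=V_jx_j$, the rate from $j$ to $l$ is $c_{jl}/V_j$. Choose
\begin{gather*}
V_0=(L-\kappa)/\kappa,\qquad V_l=\tau^{l-1}\quad(1\le l\le m),\qquad V_*=\tau^m,\\
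c_{01}=L-\kappa,\qquad c_{l,l-1}=LV_l\quad(l\ge2),\qquad c_{*l}=\Lambda\pi_lV_* .
\end{gather*}
The listed rates are reproduced exactly, and all other rates are $O(\tau)$. The matrices therefore converge as $\tau\to0$, and the network is $\eps$-good for small $\tau$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{house}}]
Fix the network of Lemma \ref{network}. Represent its vertices by the rooms
\[
D_l=(2l,2l+1)\times(1,1+V_l),\qquad D_*=(0,2m+1)\times\Bigl(-\frac{V_*}{2m+1},0\Bigr).
\]
For each edge, join the facing walls of the two rooms by a straight corridor of length $1$ and width $\delta c_{jl}$, along a fixed axis that avoids the corners. Call the resulting domain $\Omega$. Let $\Gamma_0$ be the bottom side of $D_*$ and $\Gamma_1$ the top side of $D_1$. If $d>2$, multiply all these sets by $(0,1)^{d-2}$. Constants below are independent of $\delta$.

For $u\in\Ho(\Omega)$ let $\bar u\in\R^{m+2}$ be the vector of its means over the rooms. For $x\in\R^{m+2}$ let $Ix$ equal $x_j$ on $D_j$ and be affine along the corridors. With $q(x)=\sum_{\rm edges}c_{jl}(x_j-x_l)^2$ we have
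\begin{equation}\label{test}
\|Ix\|_2^2=\sum V_jx_j^2+O(\delta)|x|^2,\qquad\|\nabla Ix\|_2^2=\delta q(x).
\end{equation}
The trace operator maps $\Ho(D_j)$ to $L^p(\partial D_j)$ for some $p>2$. By the inequalities of H\"older and Poincar\'e, the mean of $u$ over the end of a corridor at $D_j$ differs from $\bar u_j$ by at most $C\delta^{-1/p}\|\nabla u\|_2$. On a corridor, the $L^2$ distance of $u$ from either end mean is at most $C\|\nabla u\|_2$, as one sees by stretching the corridor to unit width. By the Cauchy--Schwarz inequality, $\delta c_{jl}$ times the squared difference of the two end means is at most the Dirichlet integral over the corridor. Together with Poincar\'e's inequality in the rooms, these facts give
\begin{equation}\label{poinc}
\|u-I\bar u\|_2\le C\|\nabla u\|_2,\qquad\delta q(\bar u)\le\bigl(1+C\delta^{\frac12-\frac1p}\bigr)\|\nabla u\|_2^2 .
\end{equation}
By the min-max principle, the first $m+2$ eigenvalues of $A$ are at most $C\delta$ and all others are at least some $c>0$. Let $P$ be the spectral projection for the first group, and $P^\perp=1-P$.

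By \eqref{poinc}, the map $u\mapsto\bar u$ is a bijection from the range of $P$ onto $\R^{m+2}$. Its inverse $I_\delta$ satisfies $\|I_\delta x-Ix\|_2\le C\delta^{1/2}|x|$. We claim that, as $\delta\to0$,
\begin{equation}\label{conv}
\begin{gathered}
\|I_\delta x\|_2^2\to\sum V_jx_j^2,\qquad\delta^{-1}\|\nabla I_\delta x\|_2^2\to q(x),\\
\gamma_0I_\delta x\to x_*,\qquad\gamma_1I_\delta x\to x_1 .
\end{gathered}
\end{equation}
The first limit follows from \eqref{test}, and the last two from the trace inequalities in $D_*$ and $D_1$. The quadratic forms in the second limit are uniformly bounded, and \eqref{poinc} gives the lower bound. For the upper bound write $PIx=I_\delta x'$. Then $|x'-x|\le C\|P^\perp Ix\|_2\le C\delta^{1/2}|x|$, and $\|\nabla I_\delta x'\|_2^2\le\delta q(x)$. This proves \eqref{conv}.

Take $\beta=\delta B/|\Gamma_0|$ and replace $u(t)$ by $\delta|\Gamma_0|^{-1}u(t/\delta)$. Equation \eqref{acp} becomes the closed loop of
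\[
\dot u=-\delta^{-1}Au+\gamma_0'v,\qquad y=B\gamma_1u .
\]
Write $u=I_\delta x+w$ with $w\in W_\delta=P^\perp\Ho$. Testing against the range of $I_\delta$ and using \eqref{conv}, we see that $x$, with output $B\gamma_1I_\delta x$, forms a plant whose matrices converge to those of \eqref{net}. The rest of the output is $B\gamma_1w$, where $|\gamma_1w|\le C\|w\|_{\Ho}$.

The equation for $w$ has the form \eqref{sf}, with $h_\delta=-g(y)$, $S_\delta(t)=e^{-tA/\delta}$ and $\mathcal K_\delta(t)=e^{-tA/\delta}P^\perp\gamma_0'$. Estimate \eqref{kernel} holds uniformly in $\delta$, since it uses only the trace inequality in $D_*$. Hence $\|\mathcal K_\delta\|_{L^1}\le C\delta$, and by Lemma \ref{fast} the closed loop is an $\eps$-model for small $\delta$. The contribution of $w$ to the transfer function is the Laplace transform of $B\gamma_1\mathcal K_\delta$, which is $O(\delta)$ uniformly on $\Re s\ge0$. Lemma \ref{open} gives \eqref{K}.
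\end{proof}

\section{The Popov Criterion for Inhomogeneous Rods}
A single row of rooms cannot produce these phenomena. To make this precise we consider, for smooth positive functions $\rho,a$ on $[0,\pi]$, the rod
\begin{equation}\label{rod}
\rho u_t=(au_x)_x,\qquad a(0)u_x(t,0)=\tanh\bigl(\beta u(t,\pi)\bigr),\qquad u_x(t,\pi)=0 .
\end{equation}
Let $\varphi(\cdot,s)$ solve $(a\varphi')'=s\rho\varphi$ with $\varphi(\pi)=1$, $\varphi'(\pi)=0$. The transfer function at unit gain is the reciprocal of $-a(0)\varphi'(0,s)$. This is an entire function of order $\frac12$, with simple zeros at $0$ and at $-\lambda_j$, where $\lambda_j$ are the positive Neumann eigenvalues. By Hadamard's theorem,
\[
G(s)=\frac cs\prod_{j\ge1}(1+s/\lambda_j)^{-1},\qquad c=\Bigl(\int_0^\pi\rho\Bigr)^{-1}.
\]
Put $\phi(\omega)=\sum\arctan(\omega/\lambda_j)$. Define $\omega_0$ by $\phi(\omega_0)=\pi/2$, and let $\beta_0=-1/G(i\omega_0)>0$.

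\begin{prop}\label{oned}
For \eqref{rod} we have $\beta_{\rm glob}=\beta_{\rm lin}=\beta_0$.
\end{prop}

The proof is the Popov argument of \cite{GM19}, with the next lemma in place of the numerical verification. Finite cascades of lags are a classical subject in absolute stability, studied by Trukhan and by Voronov \cite{Vo}, and we claim no priority for the lemma in the case of finite products.

\begin{lem}\label{popov}
There is $q>0$ such that $f(\omega):=-\Re[(1+iq\omega)G(i\omega)]\le1/\beta_0$ for all $\omega>0$.
\end{lem}
\begin{proof}
We have $f=|G|(\sin\phi-q\omega\cos\phi)$, so $f(\omega_0)=1/\beta_0$. Choose $q=-|G|'/(\omega|G|\phi')$, evaluated at $\omega_0$. Then $q>0$ and $f'(\omega_0)=0$. It suffices to treat products of $2k\ge4$ factors, since $G$, $\omega_0$ and $q$ converge as $k\to\infty$.

Write $x=\omega^2$ and $x_0=\omega_0^2$. Then
\[
f=\frac{F(x)}{D(x)}=H\sin\psi,\qquad D=\prod(1+x/\lambda_j^2),\qquad\psi=\phi-\arctan q\omega,
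\]
where $F$ is a polynomial of degree $k$ and $H=c(q^2+1/x)^{1/2}D^{-1/2}$ is decreasing. The angle $\psi$ lies in $(0,\pi/2)$ at $x_0$ and tends to $k\pi-\pi/2$. So $F$ has $k-1$ zeros to the right of $x_0$, at which $\psi=\pi,\dots,(k-1)\pi$. Its remaining zero is real. It lies to the left of $x_0$, because $F'/F=D'/D>0$ at $x_0$.

Let $x_+$ be the zero with $\psi=\pi$, and let $x_1\in(x_0,x_+)$ be the first zero of $F'$. By Rolle's theorem all zeros of $F''$ lie to the right of $x_1$, so $F$ is concave on $[0,x_1]$. As $D$ is convex there, $F-D/\beta_0$ is concave on $[0,x_1]$. It has a double zero at $x_0$, so $f\le1/\beta_0$ on this interval. On $[x_1,x_+]$ the function $f$ decreases. Finally, $f=H$ at a point of $(x_0,x_+)$ where $\psi=\pi/2$, so beyond $x_+$ we have $f\le H\le1/\beta_0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{oned}}]
If $\Re s\ge0$ and $G(s)<0$, comparing arguments gives $\phi(|s|)\ge\pi/2$. Hence $|G(s)|\le|G(i|s|)|\le1/\beta_0$. So the linearization is stable for $\beta<\beta_0$. For $\beta=\beta_0$ it has the eigenvalues $\pm i\omega_0$, and thus $\beta_{\rm lin}=\beta_0$.

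Let $\beta\le\beta_0$, and put $y=u(\cdot,\pi)$, $v=\tanh(\beta y)$ and $V=\int_0^tv$. Then $y=y_0-cV-k*v$, where $y_0$ is the response without feedback and $c+k$ has Laplace transform $G$. The function $k$ is smooth on $[0,\infty)$, and $k,k'$ decay exponentially. Also $k(0)=-c$, because $G$ decays faster than any power in $\Re s\ge1$. Hence $\dot y=\dot y_0-k'*v$. The Fourier transform of $k+qk'$, extended by zero, has real part $-f$. Plancherel's identity and Lemma \ref{popov} give
\[
\int_0^Tv\Bigl(y-\frac v{\beta_0}\Bigr)dt+q\int_0^Tv\dot y\,dt+\frac c2V(T)^2\le\int_0^Tv(y_0+q\dot y_0)\,dt .
\]
As in \eqref{kernel}, $|\dot y_0|\le Ct^{-3/4}e^{-\lambda_1t/2}$. So the right side is at most $C(1+|V(T)|)$. The second integral on the left is an increment of $\beta^{-1}\log\cosh\beta y$ and is bounded below. The first integrand is a continuous function of $y$ that is positive for $y\ne0$.

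It follows that $V$ is bounded and that the first integral converges as $T\to\infty$. Then $y$ is bounded and uniformly continuous, so $y\to0$ and $v\to0$. By the analogue of \eqref{kernel}, the mean-free part of $u$ tends to $0$ in $\Ho$. Since $y\to0$, so does the mean.
\end{proof}

\section{Universality and Global Stability Results}
We can now assemble the main result.

\begin{thm}\label{main}
Let $d\ge2$ and $\beta>0$, and let $g$ satisfy \eqref{g}, for instance $g=\tanh$. Let $X$ be a smooth vector field on a closed manifold $M$, and let $r\ge1$ be an integer, $K>1$ and $\eps>0$. Then there is a bounded connected Lipschitz domain $\Omega\subset\R^d$, made of finitely many boxes, with two faces $\Gamma_0,\Gamma_1$, such that \eqref{ts} has the following properties.
\begin{itemize}
\item[(i)] The linearization at $u=0$ is exponentially stable for every gain in $(0,K\beta]$.
\item[(ii)] At the gain $\beta$ there is a $C^r$ embedding $\iota:M\times\T\to\Ho(\Omega)$ whose image is invariant and attracts an open neighborhood exponentially.
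\item[(iii)] There are $T,\omega>0$ such that, for $0\le t\le1$, the map $\iota^{-1}\circ\Phi_{Tt}\circ\iota$ is $\eps$-close in $C^r$ to
\[
(x,\theta)\mapsto\bigl(X_t(x),\,\theta+\omega t\bigr).
\]
\end{itemize}
\end{thm}
\begin{proof}
Propositions \ref{house} and \ref{graph} give (ii) and (iii) for some domain and some gain. The linearizations are defined by closed sectorial forms on $\Ho(\Omega)$ and have compact resolvent. So they are exponentially stable if they have no eigenvalue in $\Re s\ge0$, and (i) follows from \eqref{K} and Lemma \ref{open}(a). Finally, $\ell u(t/\ell^2,x/\ell)$ solves \eqref{ts} in $\ell\Omega$ with the gain divided by $\ell$. A dilation therefore gives the prescribed value of $\beta$.
\end{proof}

\begin{cor}
Let $g=\tanh$. For every rod \eqref{rod} we have $\beta_{\rm glob}/\beta_{\rm lin}=1$, whereas in every dimension $d\ge2$
\[
\inf_{\Omega,\Gamma_0,\Gamma_1}\ \beta_{\rm glob}/\beta_{\rm lin}=0 .
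\]
Moreover, with $\beta/\beta_{\rm lin}$ arbitrarily small, \eqref{ts} can have arbitrarily many stable periodic orbits. It can also have an attracting invariant manifold of arbitrarily large dimension on which the flow has positive topological entropy.
\end{cor}
\begin{proof}
The first claim is Proposition \ref{oned}. If $M$ consists of $N$ points, Theorem \ref{main} gives $N$ attracting invariant circles and $\beta_{\rm glob}\le\beta\le\beta_{\rm lin}/K$. The only steady state is $0$. It is asymptotically stable, so it cannot be the only equilibrium on an invariant circle. The circles are therefore periodic orbits.

For the last claim let $X$ be the suspension of a hyperbolic automorphism of $\T^2$, multiplied by the zero field on a torus of any dimension. The map $X_1\times\operatorname{id}$ has a strictly invariant, uniformly expanded field of narrow cones around its unstable line. So does every $C^1$-close map $\varphi$. The $k$-th image under $\varphi$ of a short curve tangent to the cones has exponentially growing length. Choose points on it at a small fixed spacing $\rho$ in arclength. For any two of them, some preimages of order at most $k$ have arclength distance between $\rho/\|D\varphi\|$ and $\rho$, and at this scale arclength is comparable to distance. This gives exponentially many separated orbit segments, hence positive entropy.
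\end{proof}

We close with comments on the scope of the theorem and on what remains open.

\begin{rems}
{\bf (a)} Lemma \ref{network} and Proposition \ref{graph} give the same universality for the ordinary differential equations \eqref{net} with $v=-\tanh y$. Since $0<\tanh'\le1$, their Jacobian is Hurwitz at every point of the phase space. Thus the hypotheses of the Kalman and Markus--Yamabe conjectures allow arbitrary dynamics, up to approximation and one rotating phase, even for a reversible Markov generator with a single saturating feedback.

{\bf (b)} The circle factor cannot simply be omitted: for $g=\tanh$ there is only one steady state, whereas $X$ may have many hyperbolic zeros. We do not know whether it can be omitted for fields without zeros.

{\bf (c)} The construction gives no useful bound on the number of rooms or on the size of the basin of attraction, and it does not describe the rest of the global attractor.

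{\bf (d)} Our floor plans are multiply connected, since heat has to reach the sensor along many paths with different delays. It remains open whether $\beta_{\rm glob}=\beta_{\rm lin}$ for convex domains, or for simply connected planar domains, when $\Gamma_0$ and $\Gamma_1$ are connected.
\end{rems}

\end{document}
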